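\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\sd}{sd}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\F}{\mathbb{F}}

\title[The maximum domination subdivision number]{The Maximum Domination Subdivision Number Is $n^{1/2+o(1)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
The domination subdivision number $\sd(G)$ is the least number of edges of a
graph $G$ that must be subdivided, once each, to raise its domination number.
Let $\xi(n)$ be its maximum over connected graphs of order $n$.  In 2002,
Bhattacharya and Vijayakumar placed $\xi(n)$ between $\frac13\log_2n$ and
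$4\sqrt n\ln n+5$.  We improve both bounds and determine the exponent of
$\xi(n)$: for all large $n$,
\[
  \frac{\sqrt n}{30(\ln n)^{3/2}}\le\xi(n)\le17\sqrt{n\ln n}.
\]
The lower bound comes from split graphs in which every small subset of the
clique extends to a minimum dominating set.  Their domination number is found
from Blokhuis's theorem on blocking sets and a counting argument.  A version of
the bundle criterion from Yavari's disproof of Teschner's conjecture then shows
that some minimum dominating set survives any small set of subdivisions.
\end{abstract}

\maketitle

\section{Introduction}

Graphs are finite and simple throughout.  A set of vertices \emph{dominates} a
vertex if it contains that vertex or one of its neighbors, and the
\emph{domination number} $\gamma(G)$ is the size of a smallest set dominating
every vertex of $G$.  To \emph{subdivide} an edge is to replace it by a path of
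length two.  For a connected graph $G$ with at least three vertices,
Velammal~\cite{Velammal} defined the \emph{domination subdivision number}
$\sd(G)$ as the least number of edges whose subdivision increases the
domination number.

Arumugam and Velammal conjectured that $\sd(G)\le3$ always holds.  Haynes,
Hedetniemi, and Hedetniemi~\cite{HHH} refuted this with the rook's graphs
$K_t\mathbin{\square}K_t$; for further bounds and conjectures,
see~\cite{HHHJKM,FKS08}.  Write $\xi(n)$ for the maximum of $\sd(G)$ over
connected graphs of order $n$.  Bhattacharya and Vijayakumar~\cite{BV} showed
that $\xi$ is unbounded, and that for large $n$
\begin{equation}\label{eq:BV}
  \tfrac13\log_2n<\xi(n)\le4\sqrt n\ln n+5.
\end{equation}
These bounds are exponentially far apart.  To our knowledge neither has since
been improved in order of magnitude, which leaves the following question.

\begin{problem}\label{prob:main}
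How fast does $\xi(n)$ grow?  Is it bounded by a power of $\ln n$, or does it
grow like a power of $n$, and if so, which power?
\end{problem}

We show that it grows like a power of $n$, with exponent $1/2$.

\begin{theorem}\label{thm:main}
For all sufficiently large $n$,
\[
  \frac{\sqrt n}{30(\ln n)^{3/2}}\le\xi(n)\le17\sqrt{n\ln n}.
\]
In particular, $\xi(n)=n^{1/2+o(1)}$.
\end{theorem}

The two bounds differ by a factor of order $(\ln n)^2$; we do not determine the
exact power of the logarithm.

Our starting point is Yavari's counterexample~\cite{Yavari} to Teschner's
conjecture on the bondage number.  His bundle criterion says exactly when a
fixed dominating set survives the deletion of edges, and he uses it to check by
enumeration that in one graph some minimum dominating set always survives.  We
adapt the criterion to subdivision and replace the enumeration by a
construction with a very large supply of minimum dominating sets.  The
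construction also borrows the row-or-column argument for rook's graphs and the
two-level hashing of Fredman, Koml\'os, and Szemer\'edi~\cite{FKS84}.  Its one
random ingredient is treated in Appendix~\ref{app:random}.

\section{Preliminaries}

We write $N(v)$, $N[v]$, and $d(v)$ for the open neighborhood, closed
neighborhood, and degree of $v$ in $G$, and put $[m]=\{1,\ldots,m\}$.  A
\emph{leaf} is a vertex of degree one, a \emph{support} is a neighbor of a
leaf, and an edge is \emph{pendant} if one of its ends is a leaf.

For $F\subseteq E(G)$, let $G_F$ be obtained by subdividing each edge $uv\in F$
with a new vertex $s_{uv}$.  Thus
\begin{equation}\label{eq:definition}
  \sd(G)=\min\{|F|:F\subseteq E(G),\ \gamma(G_F)>\gamma(G)\}.
\end{equation}
A \emph{projection} of $D\subseteq V(G_F)$ is any subset of $V(G)$ obtained from
$D$ by replacing each $s_{uv}\in D$ with $u$ or with $v$.

We begin with two standard facts; for the second, compare~\cite[Chapter~1]{AS}.

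\begin{lemma}\label{lem:basic}
Let $G$ be a graph of order $n$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $D\subseteq V(G_F)$ dominates a vertex $x\in V(G)$ in $G_F$, then every
projection of $D$ dominates $x$ in $G$.  Hence $\gamma(G_F)\ge\gamma(G)$.
\item For every $k\ge1$, some set of at most $n(1+\ln(k+1))/(k+1)$ vertices
dominates all vertices of degree at least $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The only vertices of $G$ dominated by $s_{uv}$ are $u$ and $v$, and each of them
dominates both in $G$.  This gives (i).  For (ii), select each vertex
independently with probability $\theta=\ln(k+1)/(k+1)$, and add the
undominated vertices of degree at least $k$.  The expected size of the result
is at most $n\theta+n(1-\theta)^{k+1}\le n\theta+n/(k+1)$.
\end{proof}

Next is the subdivision form of~\cite[Lemma~2.2]{Yavari}.

\begin{lemma}[Bundle criterion]\label{lem:bundle}
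Let $D\subseteq V(G)$, and for $x\in V(G)\setminus D$ let $B(D,x)$ be the set of
edges of $G$ joining $x$ to $D$.  Then $D$ dominates $G_F$ if and only if every
edge of $F$ has an end in $D$ and
\[
  B(D,x)\nsubseteq F\qquad\text{for all }x\in V(G)\setminus D.
\]
\end{lemma}

\begin{proof}
The vertex $s_{uv}$ is dominated exactly when $u\in D$ or $v\in D$.  A vertex
$x\in V(G)\setminus D$ is dominated exactly when some edge from $x$ to $D$ is
left unsubdivided.
\end{proof}

We need one result from finite geometry.

\begin{theorem}[Blokhuis~\cite{Blokhuis}]\label{thm:Blokhuis}
Let $p$ be an odd prime.  A set of points of the projective plane
$\mathrm{PG}(2,p)$ that meets every line and has fewer than $3(p+1)/2$ points
contains a line.
\end{theorem}

\section{The graphs and their domination number}\label{sec:graphs}

Let $k$ be a sufficiently large integer, and put
\begin{equation}\label{eq:parameters}
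  c=\lceil2\log_2k\rceil,\qquad m=c^2,\qquad q=\lceil24k/c\rceil.
\end{equation}
By Bertrand's postulate there is a prime $p$ with
\begin{equation}\label{eq:prime}
  2qm\le p\le4qm.
\end{equation}
Since $p\ge48kc$, we can fix $I\subseteq\F_p$ with $|I|=7k$.  Let
\[
  X=I\times\F_p,\qquad K_\mu=\{\mu\}\times\F_p\quad(\mu\in I).
\]
We call the sets $K_\mu$ \emph{keys}.  A minimum dominating set will contain a
whole key.  The key selects a family of hash functions, and these decide which
other vertices can complete it.

\begin{lemma}\label{lem:hash}
For $\mu\in I$ and $g\in[c]$ there are maps
\[
  \beta_\mu\colon X\setminus K_\mu\to[q],\qquad
  \rho_\mu\colon X\setminus K_\mu\to[m],\qquad
  f_{\mu,g}\colon X\setminus K_\mu\to[m]
\]
with the following properties, where $X_{\mu,b}=\beta_\mu^{-1}(b)$.
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item For distinct $\mu,\nu\in I$, the pair $(\beta_\mu,\rho_\mu)$ maps $K_\nu$
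onto $[q]\times[m]$.
\item For all $\mu$, $g$, and $b\in[q]$, the pair $(\rho_\mu,f_{\mu,g})$ maps
$X_{\mu,b}$ onto $[m]\times[m]$.
\item For every $Z\subseteq X$ with $|Z|\le2k$ there is $\mu\in I$ such that,
for each $b\in[q]$, the set $Z\cap X_{\mu,b}$ has at most $c$ elements and at
least one of $f_{\mu,1},\ldots,f_{\mu,c}$ is injective on it.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:random}.  Fix such maps.  Divide $[m]$ into
$c$ \emph{groups} of size $c$, and let $g(r)\in[c]$ be the number of the group
containing $r$.  Let $\cE$ be the family consisting of the sets
\begin{equation}\label{eq:lines}
  L(a,a')=\{(\mu,a\mu+a'):\mu\in I\}
\end{equation}
for $a,a'\in\F_p$, together with the sets
\begin{equation}\label{eq:crosses}
  C(\mu,b,r,i)=\{x\in X_{\mu,b}:\rho_\mu(x)=r\ \text{ or }\ f_{\mu,g(r)}(x)=i\}
\end{equation}
for $\mu\in I$, $b\in[q]$, and $r,i\in[m]$.

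For any integer $n\ge|X|+|\cE|$, we define a graph $G(k,n)$ on $X\cup Y$, where
$Y$ is a set of $n-|X|$ new vertices.  The set $X$ is a clique and $Y$ is
independent.  The neighborhood of each vertex of $Y$ is a member of $\cE$, and
every member of $\cE$ is used at least once.

\begin{proposition}\label{prop:structure}
The graph $G(k,n)$ is defined for every $n\ge5400\,k^2(\ln k)^3$.  It is
connected, and every vertex of $Y$ has degree greater than $k$.
\end{proposition}

\begin{proof}
For large $k$ we have $q\le25k/c$, $p\le100kc$, and $c\le3\ln k$.  Hence
\begin{align*}
  |X|+|\cE|&\le7kp+p^2+7kqm^2\\
  &\le700k^2c+10^4k^2c^2+175k^2c^3
  \le200k^2c^3\le5400\,k^2(\ln k)^3.
\end{align*}
Each set \eqref{eq:lines} meets every key.  By (H1), the set $C(\mu,b,r,i)$
meets every key other than $K_\mu$.  Thus each vertex of $Y$ has at least
$7k-1$ neighbors in the clique $X$.
\end{proof}

\begin{proposition}\label{prop:gamma}
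The graph $G=G(k,n)$ has domination number
\[
  \gamma(G)=p+qm.
\]
Moreover, every $Z\subseteq X$ with $|Z|\le2k$ lies in a minimum dominating set
$D\subseteq X$.
\end{proposition}

\begin{proof}
A subset of $X$ dominates $G$ if and only if it meets every member of $\cE$.
In any dominating set, a vertex of $Y$ can be replaced by one of its neighbors.
So it suffices to consider subsets of $X$.

Suppose that $D\subseteq X$ meets every member of $\cE$ and that $|D|<p+qm$.
View $\F_p^2$ as the affine part of $\mathrm{PG}(2,p)$, and let $\infty$ be the
point at infinity of the vertical lines $\{\mu\}\times\F_p$.  The point
$\infty$ lies on the vertical lines and on the line at infinity.  Every other
line contains a set \eqref{eq:lines} and therefore meets $D$.  Thus
$D\cup\{\infty\}$ meets every line, and by \eqref{eq:prime} it has at most
$p+qm\le3p/2$ points.  By Theorem~\ref{thm:Blokhuis} it contains a line.  That
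line is vertical, because its only point at infinity is $\infty$.  Hence
$K_\mu\subseteq D$ for some $\mu\in I$.

Fix $b\in[q]$.  If $\rho_\mu$ takes all $m$ values on $D\cap X_{\mu,b}$, then
$|D\cap X_{\mu,b}|\ge m$.  Suppose instead that it omits a value $r$.  Since
$D$ meets $C(\mu,b,r,i)$ for every $i$, the map $f_{\mu,g(r)}$ takes all $m$
values on $D\cap X_{\mu,b}$, and again $|D\cap X_{\mu,b}|\ge m$.  The sets
$K_\mu,X_{\mu,1},\ldots,X_{\mu,q}$ are disjoint, so $|D|\ge p+qm$.  This
contradiction proves that $\gamma(G)\ge p+qm$.

Now let $Z\subseteq X$ with $|Z|\le2k$, and choose $\mu$ as in (H3).  Fix
$b\in[q]$, put $Z_b=Z\cap X_{\mu,b}$, and choose $h\in[c]$ such that
$f=f_{\mu,h}$ is injective on $Z_b$.  The set $J=[m]\setminus f(Z_b)$ has
$m-|Z_b|\ge m-c$ elements.  Hence there is a surjection
\[
  \varphi\colon J\to\{r\in[m]:g(r)\ne h\}.
\]
For each $i\in J$, property (H2) provides $x_i\in X_{\mu,b}$ with
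$\rho_\mu(x_i)=\varphi(i)$ and $f(x_i)=i$.  The set
\[
  D_b=Z_b\cup\{x_i:i\in J\}
\]
has exactly $m$ elements.  It meets every $C(\mu,b,r,i)$: if $g(r)\ne h$, then
$\rho_\mu$ takes the value $r$ on $D_b$, and if $g(r)=h$, then $f$ takes the
value $i$ on $D_b$.

Finally, put $D=K_\mu\cup D_1\cup\cdots\cup D_q$.  Then $Z\subseteq D$ and
$|D|=p+qm$.  The key $K_\mu$ meets every set \eqref{eq:lines}, and by (H1) it
meets every $C(\nu,b,r,i)$ with $\nu\ne\mu$.  The sets $D_b$ meet the remaining
members of $\cE$.  Therefore $D$ dominates $G$.
\end{proof}

\section{The subdivision number}

We start with the upper bound, which concerns an arbitrary connected graph $G$
with at least three vertices.  Let $v$ be a vertex that is not a support.  Say
that $F\subseteq E(G)$ \emph{surrounds} $v$ if it contains all edges at $v$
and, for each $u\in N(v)$, at least one further edge at $u$.  Some set of at
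most $2d(v)$ edges, each with an end in $N(v)$, surrounds $v$.

\begin{lemma}\label{lem:force}
Suppose that $F$ surrounds $v$, and that $D$ dominates $G_F$ with
$|D|=\gamma(G)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $u\in N(v)$, then $u\notin D$, and $w\in D$ for every $uw\in F$ with
$w\ne v$.
\item If $d(v)\ge2$, then $v\in D$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $u\in V(G)$, put $T_u=\{u\}\cup\{s_{uw}:uw\in F\}$.  We have
$|D\cap T_u|\le1$, since otherwise some projection of $D$ would be a dominating
set of $G$ with fewer than $\gamma(G)$ vertices.

Assume first that $v\in D$.  In $G_F$, the set $D\setminus\{v\}$ dominates all
of $V(G)\setminus\{v\}$.  If it met $T_u$ for some $u\in N(v)$, then one of its
projections would contain $u$ and so dominate $G$, which is impossible.  Hence
$D\cap T_u=\varnothing$ for every $u\in N(v)$.  Each vertex $s_{uw}$ must then
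be dominated by $w$, and both assertions hold.

Assume next that $v\notin D$.  Then $s_{uv}\in D$ for some $u\in N(v)$, so
$D\cap T_u=\{s_{uv}\}$ and (i) holds for this $u$.  If $d(v)=1$, we are done.
Otherwise let $u'$ be another neighbor of $v$.  To dominate $s_{u'v}$, the set
$D$ must contain $u'$ or $s_{u'v}$.  Also, since $F$ surrounds $v$, the set $D$
contains a neighbor $w\ne v$ of $u$.  Thus some projection of
$D\setminus\{s_{uv}\}$ contains both $u'$ and $w$.  It dominates $v$ and $u$
through these two vertices, and the rest of $G$ by
Lemma~\ref{lem:basic}(i).  This contradicts $|D|=\gamma(G)$.
\end{proof}

The next lemma is in the spirit of the bound for adjacent vertices
in~\cite{HHH}.

\begin{lemma}\label{lem:close}
If $v$ and $v'$ are distinct vertices at distance at most three, and neither is
a support, then $\sd(G)\le2d(v)+2d(v')+1$.
\end{lemma}

\begin{proof}
Choose a set $F$ of at most $2d(v)+2d(v')+1$ edges that surrounds both vertices
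and contains a shortest path between them.  Suppose that $D$ dominates $G_F$
with $|D|=\gamma(G)$.  We apply Lemma~\ref{lem:force} to both $v$ and $v'$.

If the path is $vv'$, then $d(v')\ge2$, so (ii) gives $v'\in D$ while (i) gives
$v'\notin D$.  If the path is $vuv'$, then (i) gives $v,v'\in D$.  In $G_F$
these two vertices dominate no other vertex of $G$, so a projection of
$D\setminus\{v,v'\}$ together with $u$ dominates $G$ and is too small.  If the
path is $vuu'v'$, then (i) gives both $u'\in D$ and $u'\notin D$.  In each case
we have a contradiction, so $\gamma(G_F)>\gamma(G)$.
\end{proof}

\begin{proposition}\label{prop:upper}
Every connected graph $G$ of sufficiently large order $n$ satisfies
$\sd(G)\le17\sqrt{n\ln n}$.
\end{proposition}

\begin{proof}
Put
\[
  k=\bigl\lceil2\sqrt{n\ln n}\bigr\rceil,\qquad
  t=\Bigl\lfloor\frac{n(1+\ln(k+1))}{k+1}\Bigr\rfloor.
\]
For large $n$ we have $2t+2\le k$ and $8k\le17\sqrt{n\ln n}$.  We show that
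$\sd(G)\le8k$.  By Lemma~\ref{lem:basic}(ii), some set $S$ with $|S|\le t$
dominates all vertices of degree at least $k$.

Call a vertex \emph{light} if it is not a support and has degree less than
$2k$, and let $\Lambda$ be the set of light vertices.  Every leaf is light.  By
Lemma~\ref{lem:close}, we may assume that distinct light vertices are at
distance at least four.  In particular, each support has exactly one leaf.

\smallskip
\noindent\emph{Case 1: some light vertex $v$ has $2\le d(v)<k$.}
The set $S$, the supports, and the light vertices other than leaves together
dominate $G$.  Hence $\gamma(G)\le|\Lambda|+t$.

Take $u\in N(v)$.  No other light vertex lies within distance two of $v$, so
$u$ is neither light nor a support.  Thus $d(u)\ge2k$, and $u$ has distinct
neighbors $w_0,\ldots,w_t$ outside $N[v]$.  Choose a set $F$ of at most $3k$
edges, each with an end in $N(v)$, that surrounds $v$ and contains every
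$uw_i$.

Suppose that $D$ dominates $G_F$ with $|D|=\gamma(G)$.  By
Lemma~\ref{lem:force}, it contains $v,w_0,\ldots,w_t$.  No edge of $F$ is
incident with a vertex $x\in\Lambda\setminus\{v\}$, so $D$ also meets $N[x]$
for every such $x$.  These neighborhoods are pairwise disjoint and lie at
distance at least three from $v$.  Thus $|D|\ge|\Lambda|+t+1$, a contradiction.

\smallskip
\noindent\emph{Case 2: every vertex of degree less than $k$ is a leaf or a
support.}
Let $\ell$ be the number of leaves.  The supports and $S$ together dominate
$G$, so $\gamma(G)\le\ell+t$.  We claim that there is a matching $M$ of
non-pendant edges with
\begin{equation}\label{eq:matching}
  \gamma(G)-\ell<|M|\le t+1.
\end{equation}
If the supports dominate $G$, then any one non-pendant edge will do, and there
is such an edge because $G$ is not a star.

Otherwise, let $W$ be the set of vertices that are neither leaves nor supports.
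A vertex not dominated by the supports has its closed neighborhood inside $W$,
so $|W|>k$.  Every vertex of $W$ is incident with at least $k$ edges, none of
them pendant.  A matching with at most $t$ edges covers fewer than $k$
vertices, so it misses some vertex of $W$ and one of that vertex's neighbors.
We can therefore choose $t+1$ disjoint non-pendant edges greedily, which proves
the claim.

Let $F$ consist of $M$ and the pendant edges that share an end with an edge of
$M$.  Then $|F|\le3(t+1)\le8k$.  In $G_F$, the leaves of $G$ and the vertices
subdividing $M$ have pairwise disjoint closed neighborhoods.  By
\eqref{eq:matching}, it follows that $\gamma(G_F)\ge\ell+|M|>\gamma(G)$.
\end{proof}

We return to the graphs of Section~\ref{sec:graphs}.  Given the edges to be
subdivided, we prescribe a few vertices that guarantee the bundle criterion and
extend them to a minimum dominating set.

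\begin{proposition}\label{prop:lower}
Let $G=G(k,n)$.  For every $F\subseteq E(G)$ with $|F|\le k$,
\[
  \gamma(G_F)=\gamma(G).
\]
\end{proposition}

\begin{proof}
Form a set $Z\subseteq X$ as follows.  For each edge of $F$, include one of its
ends that lies in $X$.  For each $y\in Y$ incident with an edge of $F$, include
a neighbor $x$ of $y$ with $xy\notin F$; one exists because $d(y)>k$.  Since
$Y$ is independent, there are at most $k$ such vertices $y$, so $|Z|\le2k$.
By Proposition~\ref{prop:gamma}, there is a minimum dominating set $D$ of $G$
with $Z\subseteq D\subseteq X$.

We check the conditions of Lemma~\ref{lem:bundle}.  Every edge of $F$ has an
end in $Z$.  If $x\in X\setminus D$, then $|B(D,x)|=|D|>k$.  If $y\in Y$ is
incident with an edge of $F$, then $B(D,y)$ contains an edge outside $F$ by the
choice of $Z$.  For every other $y\in Y$, the bundle $B(D,y)$ is nonempty and
disjoint from $F$.  Thus $D$ dominates $G_F$, and $\gamma(G_F)\le\gamma(G)$.
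The opposite inequality is Lemma~\ref{lem:basic}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is Proposition~\ref{prop:upper}.  For the lower bound, let $n$
be large and put
\[
  k=\Bigl\lfloor\frac{\sqrt n}{30(\ln n)^{3/2}}\Bigr\rfloor.
\]
Since $\ln k\le\frac12\ln n$, we have
\[
  5400\,k^2(\ln k)^3\le\frac{5400}{900\cdot8}\,n<n.
\]
By Proposition~\ref{prop:structure}, the graph $G(k,n)$ is defined and
connected.  Proposition~\ref{prop:lower} and \eqref{eq:definition} now give
\[
  \xi(n)\ge\sd(G(k,n))\ge k+1>\frac{\sqrt n}{30(\ln n)^{3/2}}.\qedhere
\]
\end{proof}

\appendix

\section{The random choice}\label{app:random}

\begin{proof}[Proof of Lemma~\ref{lem:hash}]
Fix a map $\pi\colon\F_p\to[q]\times[m]$ whose fibers differ in size by at most
one.  By \eqref{eq:prime}, each fiber is nonempty and has at most $2p/(qm)$
elements.  For each ordered pair of distinct $\mu,\nu\in I$, choose a uniformly
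random permutation $\sigma_{\mu\nu}$ of $\F_p$, and for $x=(\nu,y)$ set
\[
  \bigl(\beta_\mu(x),\rho_\mu(x)\bigr)=\pi(\sigma_{\mu\nu}(y)).
\]
Choose every value $f_{\mu,g}(x)$ uniformly from $[m]$.  All these choices are
made independently.  Property (H1) holds for every outcome.

For (H2), condition on the permutations and fix $\mu,g,b,r,i$.  By (H1), at
least $7k-1$ elements $x\in X_{\mu,b}$ have $\rho_\mu(x)=r$.  The probability
that none of them has $f_{\mu,g}(x)=i$ is at most $(1-1/m)^{7k-1}\le e^{-k/m}$.
Hence (H2) fails with probability at most
\[
  7k\cdot c\cdot q\cdot m^2\,e^{-k/m}=o(1).
\]

For (H3), it is enough to treat sets of size exactly $2k$.  Fix such a set $Z$,
and fix $\mu\in I$ and $b\in[q]$.  At most $2p/q$ elements of $\F_p$ are sent by
$\pi$ into $\{b\}\times[m]$.  So any $j$ distinct elements of one key all lie
in $X_{\mu,b}$ with probability at most $(2/q)^j$.  Different keys use
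independent permutations, so the same bound holds for any $j$ distinct elements
of $X$.  Since $cq\ge24k$,
\[
  \Pr\bigl[\,|Z\cap X_{\mu,b}|\ge c\,\bigr]
  \le\binom{2k}{c}\Bigl(\frac2q\Bigr)^{c}
  \le\Bigl(\frac{4ek}{cq}\Bigr)^{c}
  \le\Bigl(\frac e6\Bigr)^{c}\le2^{-c}.
\]
Now condition on permutations for which $|Z\cap X_{\mu,b}|\le c$.  Each map
$f_{\mu,g}$ fails to be injective on this set with probability at most
$\binom c2/m<\frac12$, independently for $g\in[c]$.  All $c$ maps therefore
fail with probability at most $2^{-c}$.

Summing over $b$, we find that $\mu$ fails to satisfy (H3) for $Z$ with
probability at most
\[
  2q\,2^{-c}\le\frac{2q}{k^2}\le\frac1k,
\]
because $2q\le k$ for large $k$.  These events are independent for the $7k$
values of $\mu$, so they all occur with probability at most $k^{-7k}$.  For
large $k$ we have $|X|=7kp\le k^3$, so there are at most $k^{6k}$ choices of
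$Z$.  Hence (H3) fails with probability at most $k^{-k}$, and some outcome has
all three properties.
\end{proof}

\section*{Generative-AI disclosure}

This manuscript, including its proofs, was produced by an AI system.  No proof
relies on machine computation.

\end{document}
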